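\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{Ancient Sasaki-Ricci flows on Sasakian 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E20, 53C25, 53C12}
\keywords{Sasaki-Ricci flow, ancient solution, bad orbifold, Riemannian foliation}

\begin{document}

\begin{abstract}
We classify the ancient solutions of the Sasaki-Ricci flow on Sasakian 3-spheres,
with no assumption on curvature or collapsing. Up to symmetries, each homologous
class contains exactly two: the Sasaki-Ricci soliton, and a solution that comes out
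of a flat cylinder closed by two cigars, in general of different curvatures. We deduce
the classification of ancient Ricci flows on all compact 2-orbifolds and on all
Riemannian foliations of codimension two on closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The Sasaki-Ricci flow was introduced by Smoczyk, Wang and Zhang \cite{SWZ} as a tool
for finding canonical Sasakian metrics. It is a case of the transverse Ricci flow of
Lovri\'c, Min-Oo and Ruh \cite{LMR}. Wang and Zhang \cite{WZ} determined its forward
behavior on $S^3$: a solution with positive transverse curvature converges to a
gradient Sasaki-Ricci soliton, and each homologous class contains one such soliton.
This extends the work of Hamilton \cite{H} on the 2-sphere and of Wu \cite{Wu} on bad
orbifolds; see also \cite{CW}.

This paper treats the other half of the dynamics. We find all \emph{ancient} solutions,
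those that exist for all sufficiently negative times. On the smooth 2-sphere this was
done by Daskalopoulos, Hamilton and Sesum \cite{DHS}: an ancient solution is round, or
it is the sausage of King \cite{King}, Rosenau \cite{Ros} and
Fateev-Onofri-Zamolodchikov \cite{FOZ}. For noncompact surfaces see \cite{DS,Chu}.
Their theorem passes to good orbifolds by lifting. The leaf space of a Sasakian
3-sphere, however, is in general a bad orbifold or not even Hausdorff, and no surface
covers it.

Write $z_j=|z_j|e^{i\phi_j}$ on $S^3\subset\C^2$. For $a_1,a_2>0$ the
\emph{weighted Sasakian structure} has contact form and Reeb field
\[
\eta_a=\frac{|z_1|^2d\phi_1+|z_2|^2d\phi_2}{a_1|z_1|^2+a_2|z_2|^2},\qquad
\xi_a=a_1\partial_{\phi_1}+a_2\partial_{\phi_2}.
\]
By Belgun \cite[Proposition 6]{Bel}, every Sasakian structure on $S^3$ is homologous
to one of these. We call two solutions \emph{equivalent} if their transverse metrics
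agree after a translation of time and a transverse biholomorphism.

The main theorem is the following.

\begin{theorem}\label{Main1}
Each homologous class of Sasakian structures on $S^3$ contains exactly two ancient
solutions of the Sasaki-Ricci flow, up to equivalence. One of them is the gradient
Sasaki-Ricci soliton.
\end{theorem}

We call the other one the \emph{weighted sausage}. It can be described as follows.

\begin{theorem}\label{Main2}
The weighted sausage is invariant under the 2-torus, has positive transverse
curvature, and converges forward in time to the soliton. Backward in time, the
unnormalized flow converges to a flat cylinder, and its two ends converge to cigars.
Its curvatures on the orbits $\{z_1=0\}$ and $\{z_2=0\}$ tend to positive limits
with ratio $a_1^2:a_2^2$.
\end{theorem}

These solutions account for all of codimension two.

\begin{theorem}\label{Main3}
Consider an ancient transverse Ricci flow of a Riemannian foliation of codimension
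two on a closed connected manifold. Either it is flat, or, up to translation of time
and parabolic rescaling, it is transversely locally isometric to the soliton or the
sausage of some weighted 3-sphere. Every nonflat ancient Ricci flow on a compact
connected 2-orbifold is a finite quotient of one of these flows, with $a_1/a_2$
rational.
\end{theorem}

The case $a_1=a_2$ of Theorem \ref{Main1} is the theorem of \cite{DHS}; the cases
$a_1\ne a_2$ are new. The proof in \cite{DHS} uses a third order quantity that vanishes
on the explicit King-Rosenau solution. We have no formula for the weighted sausage,
and we argue differently. Our proof uses none of \cite{DHS,DS,Chu}, so it also gives a
short new proof for the smooth sphere.

The main difficulty is to show that a solution which is not a soliton has bounded
girth. We prove, with Huber's isoperimetric inequality \cite{Hub}, that a thin conformal
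annulus stays thin at all earlier times, and that all such annuli separate the same
two points. It follows that the conformal factor $u$ on the cylinder tends to a
constant, say $1$. Hamilton's Harnack inequality then makes $\log(u^{-1}-1)$
subharmonic, and the entropy
\[
-\int\big(u\log u+(1-u)\log(1-u)\big)
\]
is monotone. This identifies the ends as cigars, precisely enough for the classical
$L^1$ contraction of logarithmic diffusion \cite{Vaz} to give uniqueness.

Two of the ideas have close precedents. The area law fixes the distance between the
ends, as it does for curve shortening in Bourni-Langford-Tinaglia \cite{BLT}. The
existence proof, which is the easy part, merges two traveling waves as in
\cite{HN,DPKS}. The method relies on the transverse dimension being two, and we obtain
no classification in higher dimensions.

Section 2 reduces the flow to an equation on a cylinder and collects the tools.
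Section 3 determines the backward asymptotics, assuming the girth estimate, which is
proved in Section 4. Section 5 constructs the sausages and completes the proofs.

\section{Sasakian 3-spheres and the Sasaki-Ricci flow}

\subsection{The Sasaki-Ricci flow}
We refer to \cite{BG,WZ} for Sasakian geometry. A Sasakian metric has the form
$\tilde g+\eta\otimes\eta$, where $\tilde g$ is a K\"ahler metric transverse to the
Reeb foliation. The homologous structures are those with contact form
$\eta+d^c_B\varphi$, where $\varphi$ is basic. In dimension three their transverse
metrics are exactly the basic conformal multiples of $\tilde g$ with the same volume.
The Sasaki-Ricci flow is
\[
\partial_\tau\tilde g=(r-\tilde R)\tilde g,
\]
where $\tilde R$ is the transverse scalar curvature and $r$ is its average. On $S^3$
the number $r$ is a positive constant. Solutions extend to $\tau=+\infty$ \cite{SWZ}.
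Setting $g=e^{-r\tau}\tilde g$ and $t=-e^{-r\tau}/r$ gives
\begin{equation}\label{flow}
\partial_tg=-Rg .
\end{equation}
Ancient solutions are thus defined for all $t<0$, and translations of $\tau$ become
parabolic rescalings. Throughout we write $s=-t$.

\subsection{The transverse surface}
For $\lambda>0$ the function $w=x+i\theta=\lambda(a_2\log z_1-a_1\log z_2)$ is a
transverse holomorphic coordinate. Put $\alpha=1/(\lambda a_2)$ and
$\beta=1/(\lambda a_1)$. Let $\Sigma$ be the Riemann sphere obtained from the cylinder
$\R\times\R/2\pi\Z$ by adding points $p_\pm$ at $x=\pm\infty$. A transverse metric is
given by
\[
g=u\,(dx^2+d\theta^2),
\]
and it extends smoothly and nondegenerately over $\zeta=0$ in the coordinates
$\zeta=e^{\alpha w}$ at $p_-$ and $\zeta=e^{-\beta w}$ at $p_+$. Smoothness on $\Sigma$
always refers to these coordinates. We work in one of two settings.
\begin{itemize}
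\item[(O)] $1/\alpha$ and $1/\beta$ are coprime positive integers.
\item[(S)] $\alpha,\beta<1/2$, and $u$ is independent of $\theta$.
\end{itemize}
If $a_1/a_2$ is rational, a suitable $\lambda$ gives (O). If it is irrational, basic
tensors are invariant under the 2-torus, and a large $\lambda$ gives (S). We allow
rational ratios in (S) as well; this describes invariant metrics on the corresponding
weighted sphere. In both settings $\alpha+\beta\ne1$.

The surface $(\Sigma,g)$ has angles $2\pi\alpha$ and $2\pi\beta$ at $p_-$ and $p_+$. A
\emph{cone point} is one of these points at which the angle is less than $2\pi$. With
$\Delta=\partial_x^2+\partial_\theta^2$, equation \eqref{flow} reads
\begin{equation}\label{log}
u_t=\Delta\log u=-Ru .
\end{equation}
We have
\begin{equation}\label{area}
\int_\Sigma R\,dA=4\pi(\alpha+\beta),\qquad \Area(\Sigma,g(t))=4\pi(\alpha+\beta)s .
\end{equation}
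The \emph{curvature measure}
\[
\omega=R\,dA+4\pi(1-\alpha)\delta_{p_-}+4\pi(1-\beta)\delta_{p_+}
\]
has total mass $8\pi$.

\subsection{The Harnack inequality}
Since $R_t=\Delta_gR+R^2$, the maximum principle gives $R>0$ on an ancient solution.
Hence $u$, and the area of every fixed set, increase with $s$. For a solution with
$R>0$ that starts at time $t_0$, the Harnack inequality of \cite{H} and
\cite[Section 3]{WZ} is
\begin{equation}\label{harn}
\partial_t\log R-|\nabla\log R|^2=\Delta_g\log R+R\ge-\frac1{t-t_0}.
\end{equation}
For all $p,q\in\Sigma$ and $t_0<t_1<t_2$ it gives
\begin{equation}\label{harn2}
R(p,t_1)\le\frac{t_2-t_0}{t_1-t_0}
\exp\Big(\frac{\diam(g(t_1))^2}{4(t_2-t_1)}\Big)R(q,t_2).
\end{equation}
For ancient solutions we let $t_0\to-\infty$. In particular $R$ is nondecreasing in
$t$, so it is bounded for $t\le-1$.

\subsection{Cylinder coordinates}
A \emph{cylinder coordinate} is the logarithm $x+i\theta$ of a M\"obius coordinate on
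$\Sigma$. Its ends need not be $p_\pm$. In such a coordinate we again write
$g=u(dx^2+d\theta^2)$, and we put
\[
m(x)=\frac1{2\pi}\int_0^{2\pi}\log u(x,\theta)\,d\theta .
\]
The circle at height $x$ bounds two discs $D_-(x)$ and $D_+(x)$, below and above it.
Their areas are $A_-(x)$ and $A_+(x)$. Suppose that $R\ge0$. Then $m$ is concave,
$|m'|\le2$, and on circles without cone points
\begin{equation}\label{GB}
\omega(D_\pm(x))=4\pi\pm2\pi m'(x).
\end{equation}

Let $f$ be superharmonic on the cylinder, with circle means $\bar f$ and finite Riesz
measure $\mu=-\Delta f$. If $f-\bar f$ and $\Delta f$ are bounded near the ends, then
\begin{equation}\label{green}
f-\bar f=k*\mu,\qquad k(x,\theta)=-\frac1{2\pi}\log\big|1-e^{-|x|+i\theta}\big| .
\end{equation}
Indeed, the difference is bounded and harmonic with zero circle means. The kernel is
integrable, and $-e^{-|x|}\le k(x,\theta)\le k(x,0)$. Taking $f=\log u$ gives
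\begin{equation}\label{lower}
\log u(x,\theta)\ge m(x)-\int e^{-|x-x'|}\,d\omega(x',\theta')\ge m(x)-8\pi .
\end{equation}

\begin{lemma}\label{good}
There is an absolute constant $C_1\ge2$ with the following property. If $R\ge0$, then
every interval of length $2^{-j}$, $j\ge0$, contains an $x$ whose circle has no cone
point and for which
\[
2\pi|m'(x)|\le\frac{C_1^{j+1}e^{m(x)}}{\min\{A_-(x),A_+(x)\}} .
\]
\end{lemma}

\begin{proof}
The mean of $k(\cdot,0)$ over any interval of length $2^{-j}$ is at most $C(j+1)$.
By \eqref{green}, a bound of the same form holds for the mean of
$\max_\theta\log u-m\ge0$. So the interval contains a circle without cone points whose
length $L$ satisfies $L^2\le C_1^{j+1}e^{m(x)}$. Huber's inequality \cite{Hub} states
that a disc $D$ with nonnegative curvature measure satisfies
$L(\partial D)^2\ge(4\pi-\omega(D))\Area(D)$. Apply it to $D_\pm(x)$ and use
\eqref{GB}.
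\end{proof}

\section{Ancient Sasaki-Ricci flows on Sasakian 3-spheres}

In this section and the next, $g(t)$ is an ancient solution in setting (O) or (S).
Positive constants $c,C$ may depend on the solution, but not on time. Estimates are
understood to hold for all large $s$.

\begin{proposition}\label{soliton}
If $\diam(g(t))^2/s$ is bounded for $s\ge1$, then $g(t)$ is a gradient soliton.
\end{proposition}

\begin{proof}
The average of $R$ is $1/s$. Applying \eqref{harn2} to the pairs of times $(t,t/2)$ and
$(2t,t)$, we obtain
\[
c/s\le R\le C/s\qquad(s\ge1).
\]
Let $F$ solve $\Delta_gF=sR-1$. Differentiating in $t$ gives
$\Delta_gF_t=s\Delta_gR$. After adding a function of $t$ to $F$ we therefore have
\[
F_t=sR-1=\Delta_gF .
\]
Integrating from $t=-1$ shows that $\osc F(t)\le Cs$.

Let $N$ be the squared norm of the trace free Hessian of $F$, and let
$\Box=\partial_t-\Delta_g$. Then
\[
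\Box F^2=-2|\nabla F|^2,\qquad \Box|\nabla F|^2\le-2N,\qquad \Box N\le-2RN .
\]
The last inequality is Hamilton's evolution equation for $|M_{ij}|^2$
(see \cite{H} and \cite[Section 3]{WZ}), written in the time $t$. Fix $t_1\le-1$ and put
$\sigma=t-2t_1$. The function
\[
\sigma^2N+\sigma|\nabla F|^2+\tfrac12\big(F-\min F(2t_1)\big)^2
\]
is a subsolution of the heat equation on $[2t_1,t_1]$. Hence
$N(t_1)\le(\osc F(2t_1))^2/t_1^2\le C$. Since $R\ge c/s$, we get
$N(t)\le C(t/t_1)^{2c}$ for $t_1\le t\le-1$. Letting $t_1\to-\infty$ gives $N=0$ for
$t\le-1$, and hence for all $t$. This is the soliton equation.
\end{proof}

In the remaining case everything depends on the following girth estimate.

\begin{lemma}\label{girth}
Suppose that $\diam(g(t))^2/s$ is unbounded for $s\ge1$. After a parabolic rescaling
and a M\"obius transformation fixing the cone points, in the coordinate with ends
$p_\pm$ we have
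\[
u<1,\qquad \lim_{t\to-\infty}m(0,t)=0,\qquad A_\pm(0,t)\ge cs .
\]
\end{lemma}

The proof is given in Section 4. For the rest of this section we assume that
the conclusions hold. Put $z=-\log u>0$, so that
\begin{equation}\label{zeq}
z_t=e^z\Delta z,\qquad 0\le\Delta z=Ru\le C .
\end{equation}
By \eqref{green} this implies
\begin{equation}\label{osc}
|\log u-m|\le C .
\end{equation}

\begin{lemma}\label{decay}
As $t\to-\infty$ we have $u\to1$ pointwise, and $z(0,\theta,t)\le Ce^{-cs}$.
\end{lemma}

\begin{proof}
Since $u<1$, there is a $\delta>0$ such that $A_\pm(\pm(2\delta s+1))\ge cs$.
Lemma \ref{good} and the concavity of $m$ give $|m'|\le C/s$ for $|x|\le2\delta s$.
By \eqref{GB}, this region has curvature measure at most $C/s$. Now \eqref{lower} gives
\begin{equation}\label{wedge}
z\le o(1)+C|x|/s\qquad\text{on the wedge }|x|\le\delta s,
\end{equation}
where $o(1)$ depends only on $s$. In particular $e^z\le K$ on the wedge for some
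constant $K$, and so $z_t\le K\Delta z$ there.

Let $\gamma=\delta/K$. For a large starting time $-S$, consider
\[
Z=Ce^{\gamma\delta t}\cosh(\gamma x)+\varepsilon_S+CS^{-3/2}\big(x^2+2K(t+S)\big).
\]
It solves $Z_t=K\Delta Z$. If $C$ is large, then $Z\ge z$ on the sides of the wedge.
Note that $|x|/S\le S^{-1/2}+x^2S^{-3/2}$. So by \eqref{wedge} we can choose
$\varepsilon_S\to0$ such that $Z\ge z$ at $t=-S$. Applying the maximum principle and
letting $S\to\infty$, we find $z\le Ce^{\gamma\delta t}\cosh(\gamma x)$ on the wedge.
\end{proof}

For each $b\ne0$ the function $(1+e^{bx+b^2t})^{-1}$ solves \eqref{log}. It is a cigar,
with angle $\pi|b|$ at its tip. Define
\begin{equation}\label{U}
U(x,t)=\min\Big\{\frac1{1+e^{-2\alpha x+4\alpha^2t}},\
\frac1{1+e^{2\beta x+4\beta^2t}}\Big\}.
\end{equation}
Below, $\|\cdot\|$ is the $L^1$ norm for the measure $dx\,d\theta$.

\begin{theorem}\label{asym}
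There are numbers $y(t)$ such that
\[
\lim_{t\to-\infty}\big\|u(\cdot,t)-U(\cdot-y(t),t)\big\|=0 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: two fronts.}
Let $v=1/u$ and $h=\log(v-1)$. We have $v_t=Rv$, and by \eqref{harn}
\[
\Delta\log(Rv)=u(\Delta_g\log R+R)\ge0 .
\]
By Lemma \ref{decay}, $v-1=\int_{-\infty}^tRv\,dt'$. Sums and integrals of
log-subharmonic functions are log-subharmonic, so
\begin{equation}\label{sub}
\Delta h\ge0 .
\end{equation}
Since $h=z+\log(1-u)$, the function $h-2\beta x$ is smooth at $p_+$, and $h+2\alpha x$
is smooth at $p_-$. Thus $\Delta h$ has total mass $4\pi(\alpha+\beta)$. Let $H(x,t)$ be
the circle mean of $h$. It is convex in $x$, and \eqref{green} applied to $-h$ gives
\begin{equation}\label{hH}
h\le H+C .
\end{equation}

By Lemma \ref{decay}, $H(0,t)\le-cs$. So $H$ has exactly two zeros
$x_-(t)<0<x_+(t)$. Between them $u\ge c$ by \eqref{hH}, and \eqref{area} gives
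$x_+-x_-\le Cs$. Let $d(x)$ be the distance from $x$ to $\{x_-,x_+\}$. By convexity,
$H\le-cd$ on $[x_-,x_+]$ and $H\ge cd$ outside this interval. We also have
$1-u\le e^h$ and $m\le-H$. Hence \eqref{hH} and \eqref{osc} give
\begin{equation}\label{tails}
\big|u-\mathbf 1_{[x_-,x_+]}\big|\le Ce^{-cd(x)} .
\end{equation}
Since $R$ is bounded, it follows that for $x\ge x_+$
\begin{equation}\label{slope}
0\le2\beta+m'(x)=\frac1{2\pi}\int_{D_+(x)}R\,dA\le Ce^{-c(x-x_+)} .
\end{equation}

\emph{Step 2: an entropy.}
Let
\[
E(t)=-\int\big(u\log u+(1-u)\log(1-u)\big)\,dx\,d\theta .
\]
By \eqref{tails}, $0\le E\le C$. Integration by parts gives
\[
E'(t)=\int h\,u_t=-\int h\,\Delta z=-\int z\,\Delta h\le0 .
\]
The boundary terms vanish because $h-z=\log(1-u)$ and its derivatives decay
exponentially at the ends, while $z$ grows linearly. Therefore
\begin{equation}\label{diss}
\int_{-\infty}^{-1}\int z\,\Delta h\,dx\,d\theta\,dt<\infty .
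\end{equation}

\emph{Step 3: the fronts are cigars.}
Let $t_j\to-\infty$ and $z_j(x,\theta,t)=z(x+x_+(t_j),\theta,t+t_j)$. The functions
$z_j(0,\theta,0)$ are bounded. By \eqref{osc} and the bounds $|m'|\le2$ and
$0\le z_t\le C$, the $z_j$ are locally uniformly bounded. Their Laplacians and time
derivatives are bounded, so they are locally uniformly Lipschitz. By the Schauder
estimates for \eqref{zeq}, a subsequence converges smoothly on compact sets to a
solution $z_\infty\ge0$, defined for all $t$. By \eqref{tails} and the bound on $z_t$,
it tends to $\infty$ as $x\to\infty$ at every time. The strong maximum principle gives
$z_\infty>0$.

The corresponding functions $h_j$ thus converge smoothly to a function $h_\infty$.
By \eqref{sub} and \eqref{diss}, $\Delta h_\infty=0$. At $t=0$ its circle mean is linear
and vanishes at $x=0$, so it equals $bx$ for some $b$. By \eqref{hH}, $h_\infty-bx$ is a
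harmonic function on the cylinder that is bounded above. It is therefore constant, and
so zero. Passing to the limit in \eqref{slope} shows that $b=2\beta$. The sequence was
arbitrary, so
\[
u(x+x_+(t),\theta,t)\to\frac1{1+e^{2\beta x}}
\]
smoothly on compact sets. In the same way
$u(x+x_-(t),\theta,t)\to(1+e^{-2\alpha x})^{-1}$.

\emph{Step 4: the distance between the fronts.}
For $b>0$ the function $(1+e^{bx})^{-1}-\mathbf 1_{x<0}$ is odd, so its integral
vanishes. Step 3 and \eqref{tails} now give $\Area(\Sigma)=2\pi(x_+-x_-)+o(1)$.
By \eqref{area},
\[
x_+-x_-=2(\alpha+\beta)s+o(1).
\]
The fronts of $U$ are at $-2\alpha s$ and $2\beta s$. So the theorem follows from Step 3
and \eqref{tails}, with $y(t)=x_+(t)-2\beta s$.
\end{proof}

\section{Neck estimates}

This section proves Lemma \ref{girth}. We use $s$ as the time variable, so that
$\partial_s\log u=R$.

The cone points in a disc contribute one of the numbers $0$, $4\pi(1-\alpha)$,
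$4\pi(1-\beta)$, $4\pi(2-\alpha-\beta)$ to its curvature measure. None of them equals
$4\pi$. Let $2c_0$ be their least distance from $4\pi$. For every disc $D$ we then have
\begin{equation}\label{growth}
|\omega(D)-4\pi|\le c_0\quad\Longrightarrow\quad
\frac d{ds}\Area(D)=\int_DR\,dA\ge c_0 .
\end{equation}

The next lemma fixes constants $\Lambda\ge1$ and $\varepsilon>0$ that depend only on
$\alpha$ and $\beta$. We call a cylinder coordinate a \emph{neck} at time $s_0$ if
$\{|x|\le\Lambda+2\}$ contains no cone point and, at that time, for some $a_0>0$,
\[
A_-(-\Lambda-2)\ge a_0,\qquad A_+(\Lambda+2)\ge a_0,\qquad e^{m(0)}\le\varepsilon a_0 .
\]
Its \emph{sides} are the closures of the discs $D_-(-\Lambda-1)$ and $D_+(\Lambda+1)$.

\begin{lemma}\label{persist}
One can choose $\Lambda$ and $\varepsilon$ so that every neck at time $s_0$ has the
following property. Put $a(s)=a_0+c_0(s-s_0)$, and let $M(s)$ be the mean of $m$ over
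$[-\Lambda,\Lambda]$. Then for all $s\ge s_0$ both sides have area at least $a(s)$, and
\begin{equation}\label{Mbound}
e^{M(s)}\le e^{M(s_0)}\big(a(s)/a_0\big)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=C_1^2\ge4$. Define $s_j$ by $a(s_j)=B^ja_0$, and put
$\ell_j=\Lambda+1+2^{-j}$. We show by induction that the conclusions hold on
$[s_0,s_j]$ and that
\begin{equation}\label{ind}
A_\pm(\pm\ell_j,s_j)\ge a(s_j)/2 .
\end{equation}
This is clear for $j=0$. Assume it for $j$. Consider the largest interval
$[s_j,s']\subset[s_j,s_{j+1}]$ on which \eqref{Mbound} holds with an extra factor $2$
on the right.

On this interval, the bound $|m'|\le2$ gives
\[
e^{m(x)}\le C(\Lambda)\,\varepsilon a_0B^{(j+1)/4}\qquad(|x|\le\Lambda+2).
\]
Apply Lemma \ref{good} in $[\ell_{j+1},\ell_j]$ and in $[-\ell_j,-\ell_{j+1}]$. Areas
increase with $s$, so by \eqref{ind} the two resulting circles satisfy
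\[
|m'|\le C(\Lambda)\,\varepsilon\,C_1^jB^{-3j/4}\le C(\Lambda)\,\varepsilon .
\]
By concavity the same bound holds on $[-\ell_{j+1},\ell_{j+1}]$. Choose $\varepsilon$,
in terms of $\Lambda$, so that this bound is at most
$\min\{c_0/2\pi,\,1/(\Lambda+1)\}$. Then \eqref{GB} and \eqref{growth} give
\begin{equation}\label{rate}
\partial_sA_\pm(x,s)\ge c_0\qquad(|x|\le\ell_{j+1}).
\end{equation}
In particular both sides have area at least $a(s)$. Also $|m-M|\le2$ for
$|x|\le\Lambda+1$.

Now apply Lemma \ref{good} in the unit intervals $[\Lambda,\Lambda+1]$ and
$[-\Lambda-1,-\Lambda]$. By \eqref{GB}, $\omega(\{|x|<\Lambda\})\le Ce^M/a(s)$ with an
absolute constant $C$. Together with \eqref{lower} this yields
\begin{equation}\label{Mprime}
M'(s)=\frac1{4\pi\Lambda}\int_{|x|<\Lambda}u^{-1}\,d\omega\le\frac{C_2}{\Lambda\,a(s)},
\end{equation}
where $C_2$ is absolute. Fix $\Lambda\ge4C_2/c_0$. Integrating \eqref{Mprime} gives
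\eqref{Mbound} on $[s_j,s']$ without the factor $2$. Hence $s'=s_{j+1}$. Finally,
\eqref{rate} gives
\[
A_\pm(\pm\ell_{j+1},s_{j+1})\ge a(s_{j+1})-a(s_j)\ge a(s_{j+1})/2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{exists}
If $\diam(g)^2/s$ is unbounded for $s\ge1$, then there is a neck at some time.
\end{lemma}

\begin{proof}
Let $D$ be the diameter and $A$ the area, at a time when $D^2/A$ is large. Take closed
balls of radius $D/3$ around two points at distance $D$. The surface $\Sigma$ is an
Alexandrov space of nonnegative curvature, so by the Bishop-Gromov inequality each ball
has area at least $A/9$. The curves joining the two balls have extremal length at least
$D^2/(9A)$. The balls are therefore separated by an annulus of large modulus.

Such an annulus contains an essential round annulus whose modulus is smaller by at most
an absolute constant \cite[Theorem 2.1]{McM}. So in some cylinder coordinate there are
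$n$ disjoint annuli of length $2\Lambda+4$ that separate the balls, with $n$ as large as
we wish. At most two of them contain cone points, and one of the others has area at most
$A/(n-2)$. Center the coordinate on that one. Jensen's inequality and $|m'|\le2$ give
$e^{m(0)}\le CA/(n-2)$. For large $n$ this is a neck, with $a_0=A/9$.
\end{proof}

\begin{proposition}\label{points}
Suppose that there is a neck. Then there are distinct points $q_-,q_+\in\Sigma$ such that
$\omega\to4\pi(\delta_{q_-}+\delta_{q_+})$ weakly as $s\to\infty$. Each side of every
neck, at any time, contains one of these points. In any fixed cylinder coordinate,
$e^{m(0,s)}\le Cs^{1/4}$.
\end{proposition}

\begin{proof}
Write $g=e^fg_0$ for a fixed round metric $g_0$, and let $\nu(s)$ be the $g_0$-mean of
$f$. Then $f-\nu$ is the Green potential of $\omega$. The means of this potential over a
fixed circle are bounded. So in any fixed cylinder coordinate
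\begin{equation}\label{nu}
m(0,s)=\nu(s)+O(1).
\end{equation}
The last assertion now follows from Lemma \ref{persist}.

Take a sequence $s\to\infty$ along which $\omega$ converges to a measure
$\omega_\infty$. We use the estimate of Brezis and Merle \cite[Theorem 1]{BM} in the
following form: if a compact set contains no point of $\omega_\infty$-mass at least
$4\pi$, then its area is $O(e^\nu)$ along the sequence. (Apply Jensen's inequality to the
potential on small discs; $|\zeta|^{-b/2\pi}$ is locally integrable for $b<4\pi$.)

By Lemma \ref{persist}, the area of each side of each neck, divided by $e^\nu$, tends to
infinity. So each side contains a point of mass at least $4\pi$. Since the total mass is
$8\pi$, we get $\omega_\infty=4\pi(\delta_{q_-}+\delta_{q_+})$, with one point in each
side of every neck.

It remains to show that $q_\pm$ do not depend on the sequence. Along our sequence the
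area outside any neighborhood of $\{q_-,q_+\}$ is $O(e^\nu)$. Hence each neighborhood of
either point has area at least $cs$. Take a cylinder coordinate with ends $q_\pm$.
Translate it so that $\{|x|\le\Lambda+2\}$ avoids the cone points and lies as close to
$q_+$ as we like. By \eqref{nu} it is a neck at a late time of the sequence. So every
other limit measure has an atom arbitrarily close to $q_+$. The same holds for $q_-$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{girth}]
Lemma \ref{exists} and Proposition \ref{points} apply. Every cone point is an atom of
the limit measure. After a M\"obius transformation fixing the cone points we may
therefore assume $\{q_-,q_+\}=\{p_-,p_+\}$. We use the coordinate with these ends.
By \eqref{GB}, $m'\to0$ locally uniformly. By \eqref{growth}, $A_\pm(\pm1)\ge cs$.
Lemma \ref{good} then gives $|m'(0)|\le Cs^{-3/4}$, and concavity gives
\begin{equation}\label{mtop}
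e^{m(x)}\le Ce^{m(0)}\le Cs^{1/4}\qquad(|x|\le\sqrt s+2).
\end{equation}

We claim that
\begin{equation}\label{nobubble}
\Area\{|x|\le\sqrt s+1\}\le Cs^{3/4}.
\end{equation}
Let $w_0$ be a point of this region, and consider the round annulus
\[
e^{-2\Lambda-5}\le|e^{w-w_0}-1|\le e^{-1}.
\]
It has length $2\Lambda+4$ and contains no cone point. Let $\hat m$ be the circle mean in
its own centered cylinder coordinate. By \eqref{green} and \eqref{mtop},
$e^{\hat m(0)}\le Cs^{1/4}$, uniformly in $w_0$. The disc outside the annulus contains
$D_-(-1)$ or $D_+(1)$, so it has area at least $cs$. It also contains both $p_-$ and
$p_+$. By Proposition \ref{points} the annulus is not a neck. Hence the inner disc
$\{|e^{w-w_0}-1|\le e^{-2\Lambda-5}\}$ has area at most $Cs^{1/4}$. The region is covered
by $C\sqrt s$ such discs, and \eqref{nobubble} follows.

Now fix a large $S$ and put $\ell=\sqrt S$. For $S\le s\le2S$, \eqref{nobubble} gives
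$A_\pm(\pm(\ell+1))\ge cS$. By Lemma \ref{good} and \eqref{mtop},
\[
|m'|\le Ce^{m(0)}/S\le CS^{-3/4}\qquad\text{on }[-\ell,\ell].
\]
So the mean $M_\ell$ of $m$ over $[-\ell,\ell]$ differs from each value of $m$ on this
interval by at most $CS^{-1/4}$. As in \eqref{Mprime}, we have
$M_\ell'\le C/(\ell S)$. Therefore
\[
0\le m(0,2S)-m(0,S)\le CS^{-1/4}.
\]
Summing over dyadic $S$, we see that $m(0,s)$ increases to a finite limit. A parabolic
rescaling makes this limit zero.

The curvature measure escapes to the ends of the cylinder, so \eqref{green} shows that
$\log u\to0$ in $L^1_{\rm loc}$. Since $u$ is continuous and strictly increasing in $s$,
it follows that $u<1$.
\end{proof}

\section{Weighted sausages on $S^3$}

We first prove existence and uniqueness, and then deduce the theorems of the
Introduction.

\begin{proposition}\label{existence}
In either setting there is an ancient solution $u\le U$ that is independent of $\theta$.
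It is not a soliton, and $\|u(t)-U(t)\|\to0$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
The two functions in \eqref{U} cross at $x=2(\alpha-\beta)t$. Direct integration gives
\begin{equation}\label{areaU}
\|U(t)\|=\pi\Big(\frac1\alpha+\frac1\beta\Big)\log\big(1+e^{4\alpha\beta s}\big)
=4\pi(\alpha+\beta)s+o(1).
\end{equation}
The function $\log U(\cdot,-j)$ is the minimum of two functions with negative second
derivative. Replace it near its corner by a regularized minimum. This gives a smooth
invariant metric of positive curvature with conformal factor at most $U(\cdot,-j)$, and
we may assume that it loses area at most $1/j$. Let $u_j$ be the solution with this
initial metric at time $-j$. It exists until its area vanishes \cite{SWZ}, and by
\eqref{areaU} its extinction time tends to $0$.

Let $u_c$ be either of the two cigars, with curvature $R_c$. The function
$\psi=\log(u_j/u_c)$ is smooth at the tip of that cigar and tends to $-\infty$ at the
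other pole. It satisfies
\[
\psi_t=u_j^{-1}\Delta\psi+R_c(1-e^{-\psi}).
\]
The maximum principle gives $u_j\le U$.

Fix a compact interval of negative times. On it the diameters of the $u_j$ are bounded,
and their areas are bounded below. By \eqref{harn2} their curvatures are bounded. Let
$u_*$ be a fixed smooth invariant metric on $\Sigma$. The functions $\log(u_j/u_*)$
depend only on $x$ and have bounded Laplacian with respect to $u_*$. Integrating twice
shows that they have bounded oscillation, and the area bounds then show that they are
bounded. Their time derivatives are bounded as well. By the Schauder estimates, applied
near the poles in the coordinates $\zeta$, a subsequence converges smoothly to an ancient
solution $u\le U$ of area $4\pi(\alpha+\beta)s$.

By \eqref{areaU}, $\|u-U\|\to0$. The circle $x=0$ has length at most $2\pi$, and the areas
of both its discs tend to infinity. This cannot happen in a family of mutually
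homothetic surfaces, so $u$ is not a soliton.
\end{proof}

\begin{theorem}\label{unique}
In either setting, any two ancient solutions that are not solitons agree after a
parabolic rescaling and a M\"obius transformation fixing the cone points.
\end{theorem}

\begin{proof}
Call them $u_1$ and $u_2$. By Proposition \ref{soliton} we may normalize both as in
Lemma \ref{girth}. Theorem \ref{asym} gives numbers $y_j$ such that
\[
\|u_1(\cdot,-j)-u_2(\cdot-y_j,-j)\|\to0 .
\]
For any two solutions $u,\hat u$, the function $\psi=\log(u/\hat u)$ is smooth on $\Sigma$
and has the sign of $u-\hat u$. Moreover $(u-\hat u)_t=\Delta\psi$. By Kato's inequality,
$\|u-\hat u\|$ is nonincreasing in $t$. Hence for every fixed $t<0$,
\[
\|u_1(\cdot,t)-u_2(\cdot-y_j,t)\|\to0 .
\]
If $|y_j|\to\infty$ along a subsequence, this norm would tend to twice the area. So a
subsequence of $y_j$ converges to some $y$, and $u_1(\cdot,t)=u_2(\cdot-y,t)$ for all
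$t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
The soliton exists and is unique by \cite[Theorem 1.2]{WZ}, and it generates an ancient
solution. Proposition \ref{existence} and Theorem \ref{unique} give exactly one other.
The M\"obius transformations that fix the cone points are transverse biholomorphisms,
and parabolic rescalings are translations of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take the solution of Proposition \ref{existence}. It is invariant and has $R>0$, so it
converges forward in time by \cite[Theorem 1.1]{WZ}. Since $\|u-U\|\to0$, it is already
normalized as in Lemma \ref{girth}, and $x_+=2\beta s+o(1)$. The backward limits are
given by Lemma \ref{decay} and by Step 3 in the proof of Theorem \ref{asym}.

Put $b(t)=\lim_{x\to\infty}(\log u+2\beta x)$. Then $b'(t)=-R(p_+,t)$, and \eqref{slope}
gives
\[
b(t)=2\beta x_++O(1)=-4\beta^2t+O(1).
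\]
As $R(p_+,t)$ is monotone, it tends to $4\beta^2$. Likewise $R(p_-,t)\to4\alpha^2$.
The points $p_-$ and $p_+$ are the orbits $\{z_1=0\}$ and $\{z_2=0\}$, and
$\alpha:\beta=a_1:a_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
The maximum principle for basic functions gives $R\equiv0$ or $R>0$. Assume $R>0$.
A compact 2-orbifold of positive curvature has finite orbifold fundamental group. Its
universal cover is a sphere with at most two cone points, of coprime orders. This is
setting (O), and the statement about orbifolds follows.

For a foliation we may pass to a double cover and assume transverse orientability. By
Molino's theory \cite{Mol}, the leaf closures are the orbits of a locally constant sheaf
of transverse vector fields, and these fields are Killing for every transverse metric.
If the sheaf is zero, the leaf space is a compact orbifold and we are done. If it has an
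open orbit, the leaves are dense. Then $R$ is constant in space, and the flow is locally
the shrinking round sphere.

In the remaining case the sheaf is locally generated by one Killing field $X$, because
pointwise proportional Killing fields are linearly dependent. Fix a time $t_0$. Take a
complete horizontal geodesic $\gamma(\rho)$ of unit speed that starts orthogonally to $X$
at a point where $X\neq0$. Continue $X$ along $\gamma$. It stays orthogonal to $\gamma$,
and its normal component $f$ satisfies $f''=-\frac12Rf$. Since $\min R>0$, the function
$f$ has two consecutive zeros $\rho_-<\rho_+$. Between them the transverse metric is
$d\rho^2+f^2d\theta^2$, and at $\rho_\pm$ the field $X$ generates a rotation.

Scale $X$ so that $\alpha=|f'(\rho_-)|$ and $\beta=|f'(\rho_+)|$ are less than $1/2$,
and put $x=\int d\rho/|f|$. The conformal factors $g(t)/g(t_0)$ are basic, hence
invariant under $X$. So the flow induces an ancient solution in setting (S), and by
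Theorem \ref{unique} this is a soliton or a sausage.

Finally, every leaf closure is joined to that of $\gamma(0)$ by a shortest geodesic,
which is orthogonal to $X$. Beyond $\rho_\pm$ the geodesic $\gamma$ retraces the same leaf
closures. Thus $\gamma([\rho_-,\rho_+])$ meets every leaf closure, and the solution in
setting (S) is a transverse local model at every point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} Belgun, F. A., Normal CR structures on compact 3-manifolds.
Math. Z. 238 (2001), 441--460.

\bibitem{BLT} Bourni, T.; Langford, M.; Tinaglia, G., Convex ancient solutions to curve
shortening flow. Calc. Var. Partial Differential Equations 59 (2020), Paper No. 133.

\bibitem{BG} Boyer, C. P.; Galicki, K., Sasakian geometry. Oxford Univ. Press, 2008.

\bibitem{BM} Brezis, H.; Merle, F., Uniform estimates and blow-up behavior for solutions
of $-\Delta u=V(x)e^u$ in two dimensions. Comm. Partial Differential Equations 16
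(1991), 1223--1253.

\bibitem{CW} Chow, B.; Wu, L.-F., The Ricci flow on compact 2-orbifolds with curvature
negative somewhere. Comm. Pure Appl. Math. 44 (1991), 275--286.

\bibitem{Chu} Chu, S.-C., Type II ancient solutions to the Ricci flow on surfaces.
Comm. Anal. Geom. 15 (2007), 195--215.

\bibitem{DPKS} Daskalopoulos, P.; del Pino, M.; King, J.; Sesum, N., Type I ancient
compact solutions of the Yamabe flow. Nonlinear Anal. 137 (2016), 338--356.

\bibitem{DHS} Daskalopoulos, P.; Hamilton, R.; Sesum, N., Classification of ancient
compact solutions to the Ricci flow on surfaces. J. Differential Geom. 91 (2012),
171--214.

\bibitem{DS} Daskalopoulos, P.; Sesum, N., Eternal solutions to the Ricci flow on
$\R^2$. Int. Math. Res. Not. 2006, Art. ID 83610.

\bibitem{FOZ} Fateev, V. A.; Onofri, E.; Zamolodchikov, Al. B., Integrable deformations
of the $O(3)$ sigma model. The sausage model. Nuclear Phys. B 406 (1993), 521--565.

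\bibitem{HN} Hamel, F.; Nadirashvili, N., Entire solutions of the KPP equation.
Comm. Pure Appl. Math. 52 (1999), 1255--1276.

\bibitem{H} Hamilton, R. S., The Ricci flow on surfaces. Contemp. Math. 71, Amer. Math.
Soc., 1988, 237--262.

\bibitem{Hub} Huber, A., On the isoperimetric inequality on surfaces of variable
Gaussian curvature. Ann. of Math. (2) 60 (1954), 237--247.

\bibitem{King} King, J. R., Exact polynomial solutions to some nonlinear diffusion
equations. Phys. D 64 (1993), 35--65.

\bibitem{LMR} Lovri\'c, M.; Min-Oo, M.; Ruh, E. A., Deforming transverse Riemannian
metrics of foliations. Asian J. Math. 4 (2000), 303--314.

\bibitem{McM} McMullen, C. T., Complex dynamics and renormalization. Ann. of Math. Stud.
135, Princeton Univ. Press, 1994.

\bibitem{Mol} Molino, P., Riemannian foliations. Progr. Math. 73, Birkh\"auser, 1988.

\bibitem{Ros} Rosenau, P., Fast and superfast diffusion processes. Phys. Rev. Lett. 74
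(1995), 1056--1059.

\bibitem{SWZ} Smoczyk, K.; Wang, G.; Zhang, Y., The Sasaki-Ricci flow. Internat. J.
Math. 21 (2010), 951--969.

\bibitem{Vaz} V\'azquez, J. L., Smoothing and decay estimates for nonlinear diffusion
equations. Oxford Univ. Press, 2006.

\bibitem{WZ} Wang, G.; Zhang, Y., The Sasaki-Ricci flow on Sasakian 3-spheres.
Commun. Math. Stat. 1 (2013), 43--71.

\bibitem{Wu} Wu, L.-F., The Ricci flow on 2-orbifolds with positive curvature.
J. Differential Geom. 33 (1991), 575--596.

\end{thebibliography}
\end{document}
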